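\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\LC}[1]{\mathscr P_{\rm lc}(#1)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dive}{div}

\title{Pathwise stability with the optimal rate\\ for diffusions with log-concave invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the reversible diffusion attached by Ambrosio, Savar\'e and Zambotti to a log-concave probability measure on a Hilbert space. We construct all these processes as adapted functionals of one cylindrical Wiener process. If the measures converge weakly, the paths converge in mean square, in norm, uniformly on bounded time intervals and from every starting point. The main result is a dimension-free estimate: two stationary solutions driven by the same noise are at $L^2$ distance at most $11\sqrt{\eps(\eps+\sigma)}$, where $\eps$ is the Wasserstein distance between the invariant measures and $\sigma^2$ is the total variance of either one. The exponent $1/2$ is optimal. The proof combines annealing along the heat flow with an optimal transport problem whose cost evolves with the dynamics.
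\end{abstract}

\section{Introduction and main results}

In \cite{asz}, Ambrosio, Savar\'e and Zambotti associated a reversible Markov process with every log-concave probability measure $\gamma$ on a Hilbert space, and proved that its law depends continuously on $\gamma$. Formally $\gamma=e^{-V}dx$ and the process solves
\begin{equation}\label{sde}
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dW_t .
\end{equation}
In general, however, neither $V$ nor the equation has a meaning. Their stability theorem is qualitative and concerns laws. On path space it uses the weak topology and, for a deterministic starting point, excludes a neighbourhood of $t=0$.

Here we prove that stability holds for the solutions themselves, with the noise fixed, and we determine the dimension-free modulus of continuity. Log-concavity is the only hypothesis on the measures.

\subsection{The main results}

Let $(H,\|\cdot\|)$ be a real separable Hilbert space and let $\LC H$ be the set of log-concave probability measures on $H$. For $\gamma\in\LC H$ we write $K(\gamma)$ for the support and
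\[
\sigma(\gamma)^2:=\min_{a\in H}\int\|x-a\|^2\,d\gamma<\infty
\]
for the total variance. On $\LC H$, weak convergence is equivalent to convergence in the quadratic Wasserstein distance $W_2$ (Lemma~\ref{approx}). By \cite[Theorem 1.2]{asz}, the form $\int\|\nabla u\|^2d\gamma$ is closable, and its closure determines a Markov family $(\bbP_x:x\in K(\gamma))$, reversible for $\gamma$. We set $\bbP_\gamma:=\int\bbP_x\,d\gamma$. In finite dimension, if $\nabla V$ is Lipschitz, $\bbP_x$ is the law of the solution of \eqref{sde}.

Fix a cylindrical Wiener process $(W_t)_{t\in\R}$ on $H$, and write $\|Z\|_2:=(\E\|Z\|^2)^{1/2}$ for a random vector $Z$. We call $\gamma$ \emph{regular} if $\gamma=e^{-V}dx$ on a finite-dimensional linear subspace $E\subset H$, where $V$ is smooth, $\nabla^2V\ge\alpha I$ for some $\alpha>0$, and all derivatives of $V$ of order at least two are bounded. Equation \eqref{sde}, driven by the projection of $W$ on $E$, then has a unique solution $(X^{\gamma,x}_t)_{t\ge0}$ starting from $x\in E$, and a unique stationary solution $(S^\gamma_t)_{t\in\R}$.

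\begin{theorem}[Existence and pathwise stability]\label{main1}
The maps $(\gamma,x)\mapsto X^{\gamma,x}$ and $\gamma\mapsto S^\gamma$ extend uniquely to all $\gamma\in\LC H$ and $x\in K(\gamma)$, with values in the continuous $H$-valued processes, in such a way that
\[
\E\sup_{0\le t\le T}\|X^{\gamma_n,x_n}_t-X^{\gamma,x}_t\|^2+\E\sup_{|t|\le T}\|S^{\gamma_n}_t-S^\gamma_t\|^2\longrightarrow0\qquad\forall\,T>0
\]
whenever $\gamma_n\to\gamma$ weakly in $\LC H$ and $K(\gamma_n)\ni x_n\to x\in K(\gamma)$. Moreover:
\begin{itemize}
\item[(a)] $X^{\gamma,x}_t$ and $S^\gamma_t$ are measurable functions of the increments of $W$ on $[0,t]$ and on $]-\infty,t]$ respectively;
\item[(b)] $X^{\gamma,x}$ has law $\bbP_x$, and $S^\gamma$ is stationary, with law $\bbP_\gamma$ on $[0,\infty[$;
\item[(c)] for $x,y\in K(\gamma)$, almost surely $\|X^{\gamma,x}_t-X^{\gamma,y}_t\|\le\|x-y\|$ for all $t\ge0$.
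\end{itemize}
\end{theorem}

In particular, paths are continuous at $t=0$ for every starting point. In \cite{asz} this is proved for $\gamma$-almost every point. Theorem~\ref{main1} is a consequence of the following estimate, our main result.

\begin{theorem}[Dimension-free rate]\label{main2}
Let $\gamma,\gamma'\in\LC H$, $\eps:=W_2(\gamma,\gamma')$ and $\omega:=11\sqrt{\eps(\eps+\sigma(\gamma))}$. Then
\begin{equation}\label{rate}
\eps\le\|S^\gamma_t-S^{\gamma'}_t\|_2\le\omega\qquad\forall\,t\in\R .
\end{equation}
For all $x\in K(\gamma)$, $y\in K(\gamma')$ and $r>0$, with $B_r(x)$ the open ball,
\begin{equation}\label{ratept}
\sup_{t\ge0}\|X^{\gamma,x}_t-X^{\gamma',y}_t\|_2\le\|x-y\|+2r+\frac{2\omega}{\sqrt{\gamma(B_r(x))}} .
\end{equation}
\end{theorem}

The right-hand side of \eqref{ratept} also bounds the Wasserstein distance between the transition probabilities, uniformly in time. Apart from the constant, \eqref{rate} cannot be improved.

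\begin{theorem}[Optimality]\label{main3}
Let $\dim H=\infty$. There is $c>0$ such that, for every $\eps\in\,]0,1]$, one can find $\gamma,\gamma'\in\LC H$ with
\[
\sigma(\gamma)=1,\qquad W_2(\gamma,\gamma')\le\eps,\qquad\|S^\gamma_0-S^{\gamma'}_0\|_2\ge c\sqrt\eps .
\]
\end{theorem}

We make no claim of optimality in a fixed finite dimension. With the supremum over time inside the expectation we obtain the explicit bound \eqref{suprate}, which involves the decay of the covariance; we do not determine the best rate for that quantity.

The theorem of \cite{asz} also lets the norm vary. Given $\gamma_n\in\LC H$, let $H_n$ be the closed linear space parallel to the affine hull of $K(\gamma_n)$, and let $\pi_n$ be the orthogonal projection on $H_n$. Equip $H_n$ with a Hilbert norm $\|\cdot\|_{H_n}$, and let $\bbP^n_x$ be the Markov family defined by $\gamma_n$ and this norm.

\begin{assumption}\label{norms}
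There is $\kappa\ge1$ with $\kappa^{-1}\|h\|\le\|h\|_{H_n}\le\kappa\|h\|$ for all $n$ and $h\in H_n$. Moreover $\|\pi_nh\|_{H_n}\to\|h\|$ for all $h\in H$.
\end{assumption}

Suppose that this holds, that $\gamma_n\to\gamma$ weakly and that $K(\gamma_n)\ni x_n\to x\in K(\gamma)$. Then \cite[Theorem 1.5]{asz} gives $\bbP^n_{x_n}\to\bbP_x$ and $\bbP^n_{\gamma_n}\to\bbP_\gamma$ in the sense of finite-dimensional distributions. It also gives convergence of the finite-dimensional projections of the paths, on $[a,T]$ with $a>0$ in the first case and on $[0,T]$ in the second. We remove both restrictions.

\begin{theorem}[Varying norms]\label{main4}
Under the same hypotheses, $\bbP^n_{x_n}\to\bbP_x$ and $\bbP^n_{\gamma_n}\to\bbP_\gamma$ weakly on $C([0,T];H)$ for every $T>0$, with $H$ carrying its norm topology.
\end{theorem}

\subsection{Motivations and earlier work}

Strong solutions of \eqref{sde} for general convex $V$ in finite dimension are due to C\'epa \cite{cepa}. In infinite dimension there are results for particular classes, such as the reflected heat equation \cite{np} and singular perturbations of Ornstein--Uhlenbeck processes \cite{dr,dfrv}. As observed in \cite{asz}, even a general notion of solution is missing. Theorem~\ref{main1} supplies one: the common limit of the classical solutions along all regular approximations of $\gamma$. Gess and T\"olle \cite{gt} prove stability of variational solutions under Mosco convergence of the potentials. They work with Hilbert--Schmidt noise and a convex potential defined on $H$, and neither is available here.

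A Hilbert space with a log-concave measure is an ${\rm RCD}(0,\infty)$ space \cite{ags}, and heat flows on such spaces are stable \cite{gms}. The closest extension of \cite[Theorem 1.5]{asz} known to us is Suzuki's \cite{suzuki}. For ${\rm RCD}(K,\infty)$ spaces he proves convergence in law in the metric topology: on $[0,\infty[$ for a stationary start, and on $[a,\infty[$, $a>0$, for a start at a point. He includes $t=0$ in the latter case under bounds on the dimension and the diameter. These results give neither a rate nor convergence for a given noise.

Quantitative stability with respect to the target measure has been studied for other constructions. Chewi, Eichinger and Pooladian \cite{cep} show that the Kim--Milman map \cite{km} is Lipschitz in $W_2$ up to a logarithm, if one of the measures satisfies a regularity condition such as uniform log-concavity. Their bound depends on that condition and on the dimension.

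Our proof runs \eqref{sde} with a potential smoothed by the heat flow, and removes the smoothing gradually. Such annealing is familiar in sampling \cite{se}. The resulting family of equations connects the Langevin dynamics with F\"ollmer's process, or Eldan's stochastic localization \cite{eldan}, whose contraction properties for log-concave measures are exploited in \cite{ms,kl}. We also use the variational formula of Ball, Barthe and Naor \cite{bbn}. The example in Theorem~\ref{main3} is a homogeneous variant of Nazarov's random polytope \cite{naz}.

\subsection{Plan of the paper}

Section~2 collects facts on log-concave measures, proved in the Appendix. Section~3 shows that annealing at speed $\eta$ moves the solution by $O(\sqrt\eta\,\sigma)$. Section~4 shows that the annealed flows of two measures are within $O(\eps/\sqrt\eta+\sqrt\eta\,\sigma)$ of each other. Taking $\eta$ of order $\eps/(\eps+\sigma)$ gives \eqref{rate} for regular measures. Section~5 passes to general measures, and Section~6 proves optimality.

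\section{Notation and preliminary results}

We write $|A|$ for the Hilbert--Schmidt norm of a matrix or tensor, and $A^*$ for the transpose. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

\begin{lemma}[Approximation]\label{approx}
If $\gamma_n\to\gamma$ weakly in $\LC H$, then $\int f\,d\gamma_n\to\int f\,d\gamma$ for all continuous $f$ of polynomial growth. In particular $W_2(\gamma_n,\gamma)\to0$. Every $\gamma\in\LC H$ is the weak limit of regular measures $\gamma_n$ whose supports are increasing subspaces with dense union.
\end{lemma}

Let $\gamma=e^{-V}dx$ be regular, with support $\R^d$, and let $\sigma:=\sigma(\gamma)$. For $\delta\ge0$ we set
\[
\mu_\delta:=\gamma*\mathcal N(0,\delta I)=e^{-V_\delta}dx,\qquad A_\delta:=\nabla^2V_\delta,\qquad Q_\delta:=I-\delta A_\delta,\qquad q(\delta):=\int|Q_\delta|^2d\mu_\delta .
\]
The heat equation gives
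\begin{equation}\label{hj}
\partial_\delta\nabla V_\delta=\tfrac12\Delta\nabla V_\delta-A_\delta\nabla V_\delta .
\end{equation}
It also shows that the flow defined by $\partial_\delta\Theta_\delta=\frac12\nabla V_\delta(\Theta_\delta)$, $\Theta_0={\rm id}$, pushes $\gamma$ forward to $\mu_\delta$.

\begin{lemma}[Heat flow]\label{heat}
Each $\mu_\delta$ is regular, and the spatial derivatives of $V_\delta$ of any order at least two are bounded, locally uniformly in $\delta\ge0$. Moreover
\begin{equation}\label{mmse}
0\le Q_\delta\le I,\qquad\int_0^\infty q(\delta)\,d\delta\le\sigma^2 .
\end{equation}
\end{lemma}

\begin{lemma}[A Poincar\'e inequality for matrix fields]\label{poinc}
Let $F$ be a smooth field of symmetric matrices on $\R^d$, with bounded derivatives and $0\le F\le I$. Then for $0\le\delta<\rho$
\[
\int|F|^2d\mu_\delta\le q(\rho)+6\rho\int\big(|\nabla F|^2+\tr(FA_\delta F)\big)\,d\mu_\delta .
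\]
\end{lemma}

\section{From the Langevin equation to the annealed flow}

We keep the regular measure $\gamma$ of Section~2. For $0\le\eta\le1/10$ set $\beta:=1+\eta/2$, and consider for negative times the \emph{annealed equation}
\begin{equation}\label{ann}
dY_\tau=-\beta\,\nabla V_{-\eta\tau}(Y_\tau)\,d\tau+\sqrt2\,dW_\tau,\qquad\tau\le0 .
\end{equation}
For $\eta=0$ this is \eqref{sde}. Let $u_s(x)$ be the value at time $0$ of the solution that starts from $x$ at time $-s$. The random map $u_s$ is $1$-Lipschitz, because the potentials are convex. By Lemma~\ref{heat} it is smooth, and its derivatives are bounded by deterministic constants, locally uniformly in $s$.

Fix $t>0$ and a random vector $\xi$ of law $\gamma$, independent of $W$. Let $Y^\eta$ solve \eqref{ann} on $[-t,0]$ with $Y^\eta_{-t}=\Theta_{\eta t}(\xi)$. The curve $\tau\mapsto\mu_{-\eta\tau}$ solves the Fokker--Planck equation of \eqref{ann}, so $Z_s:=Y^\eta_{-s}$ has law $\mu_{\eta s}$. By the time reversal theorem \cite{hp},
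\begin{equation}\label{rev}
dZ_s=-(2-\beta)\nabla V_{\eta s}(Z_s)\,ds+\sqrt2\,d\hat W_s,\qquad0\le s\le t,
\end{equation}
where $\hat W$ is a Brownian motion in the filtration of $Z$. The Jacobian $M_s:=\nabla u_s(Z_s)$ is the propagator, from time $-s$ to time $0$, of the linearization of \eqref{ann}. Hence
\begin{equation}\label{jac}
\frac{d}{ds}M_s=-\beta M_sA_{\eta s}(Z_s),\qquad M_0=I .
\end{equation}
Thus $M$ is adapted to the filtration of $Z$, and $M_v^{-1}M_s$ is a contraction for $v\le s$. Since $Z_s$ and $u_s$ are independent,
\begin{equation}\label{defN}
N(s):=\E|M_s|^2=\int\E|\nabla u_s(x)|^2\,d\mu_{\eta s}(x).
\end{equation}
Put $\mathcal J:=\int_0^tN(s)\,ds$. By \eqref{jac}, $N'(s)=-2\beta\,\E\tr(M_sA_{\eta s}(Z_s)M_s^*)$, and an integration by parts gives
\begin{equation}\label{ibp}
\int_0^ts\,\E\tr\big(M_sA_{\eta s}(Z_s)M_s^*\big)\,ds\le\frac{\mathcal J}{2\beta}.
\end{equation}

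\begin{proposition}[Decay of the Jacobian]\label{decay}
If $0<\eta\le1/10$, then $\mathcal J\le53\,\sigma^2$ for every $t>0$.
\end{proposition}

\begin{proof}
We have $I=Q_{\eta s}+\eta sA_{\eta s}$ and $1-\eta/(2\beta)=1/\beta$. So \eqref{ibp} yields
\begin{equation}\label{split}
\frac{\mathcal J}\beta\le\int_0^t\E\tr\big(M_sQ_{\eta s}(Z_s)M_s^*\big)\,ds .
\end{equation}
Fix $s\in\,]0,t]$. For $v\in[s/2,s]$ define
\[
F_v(z):=\E\big[(M_v^{-1}M_s)\,Q_{\eta s}(Z_s)\,(M_v^{-1}M_s)^*\,\big|\,Z_v=z\big],\qquad b_s(v):=\int|F_v|^2d\mu_{\eta v}.
\]
Then $0\le F_v\le I$ and $b_s(s)=q(\eta s)$. By Lemma~\ref{heat}, $F_v$ is smooth with bounded spatial derivatives. By the Markov property, $v\mapsto M_vF_v(Z_v)M_v^*$ is a martingale. Since $|M_v^*M_v|\le|M_v|$, it follows that
\begin{equation}\label{half}
\E\tr\big(M_sQ_{\eta s}(Z_s)M_s^*\big)=\E\tr\big(M_{s/2}F_{s/2}(Z_{s/2})M_{s/2}^*\big)\le\sqrt{N(s/2)\,b_s(s/2)} .
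\end{equation}
The martingale property and \eqref{jac} also show that $F_v(Z_v)$ has drift $\beta(A_{\eta v}F_v+F_vA_{\eta v})(Z_v)$. By It\^o's formula,
\[
b_s'(v)=\int\big(2|\nabla F_v|^2+4\beta\tr(F_vA_{\eta v}F_v)\big)\,d\mu_{\eta v}.
\]
Apply Lemma~\ref{poinc} with $\delta=\eta v$ and $\rho=\rho(v):=\eta s+(s-v)/6$. We get $b_s'\ge(b_s-q(\rho))/(3\rho)$, that is, $(\rho^2b_s)'\ge-\rho\,q(\rho)/3$. Integrating over $[s/2,s]$, with $\theta:=\eta+1/12$, gives
\[
(\theta s)^2\,b_s(s/2)\le(\eta s)^2q(\eta s)+2\int_0^{\theta s}\rho\,q(\rho)\,d\rho .
\]
By Fubini's theorem and \eqref{mmse},
\[
\int_0^tb_s(s/2)\,ds\le\Big(\frac\eta{\theta^2}+\frac2\theta\Big)\sigma^2\le24\,\sigma^2 .
\]
Since $\int_0^tN(s/2)\,ds\le2\mathcal J$, inequalities \eqref{split} and \eqref{half} give $\mathcal J/\beta\le\sqrt{48\mathcal J}\,\sigma$. Hence $\mathcal J\le48\beta^2\sigma^2\le53\sigma^2$.
\end{proof}

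\begin{proposition}[Cost of annealing]\label{cost}
For $0<\eta\le1/10$ and $t>0$ we have $\|Y^\eta_0-Y^0_0\|_2\le\sqrt{53\eta}\,\sigma$.
\end{proposition}

\begin{proof}
The noise is additive, so $Y^\eta$ is pathwise $C^1$ in $\eta$. Differentiating \eqref{ann} and its initial condition, we obtain
\[
\partial_\eta Y^\eta_0=\frac t2M_t\nabla V_{\eta t}(Z_t)-\int_0^tM_s\Big[\frac12\nabla V_\delta+\beta s\,\partial_\delta\nabla V_\delta\Big]_{\delta=\eta s}(Z_s)\,ds .
\]
On the other hand, It\^o's formula with \eqref{rev}, \eqref{jac} and \eqref{hj} gives
\begin{align*}
d\big(sM_s\nabla V_{\eta s}(Z_s)\big)
&=M_s\big[\nabla V_\delta+s(\eta\,\partial_\delta\nabla V_\delta+\Delta\nabla V_\delta-2A_\delta\nabla V_\delta)\big]ds+\sqrt2\,sM_sA_\delta\,d\hat W_s\\
&=M_s\big[\nabla V_\delta+2\beta s\,\partial_\delta\nabla V_\delta\big]ds+\sqrt2\,sM_sA_\delta\,d\hat W_s ,
\end{align*}
where the coefficients are evaluated at $\delta=\eta s$ and at $Z_s$. Therefore
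\[
\partial_\eta Y^\eta_0=\frac1{\sqrt2}\int_0^tsM_sA_{\eta s}(Z_s)\,d\hat W_s .
\]
By \eqref{mmse}, $A_{\eta s}^2\le A_{\eta s}/(\eta s)$. So It\^o's isometry, \eqref{ibp} and Proposition~\ref{decay} give
\[
\|\partial_\eta Y^\eta_0\|_2^2\le\frac1{2\eta}\cdot\frac{\mathcal J}{2\beta}\le\frac{53\,\sigma^2}{4\eta}.
\]
Take square roots and integrate in $\eta$.
\end{proof}

\section{Optimal transport and stability of the annealed flow}

We compare two annealed flows by transporting their initial laws optimally for a cost that the flows themselves determine. The first step is a static inequality. Given potentials $V,V'$ on $\R^d$, the generator of the synchronous coupling is
\begin{equation}\label{gen}
\mathcal Lf:=\Delta_xf+\Delta_yf+2\sum_i\partial_{x_i}\partial_{y_i}f-\la\nabla V(x),\nabla_xf\ra-\la\nabla V'(y),\nabla_yf\ra .
\end{equation}

\begin{proposition}\label{static}
Let $\mu=e^{-V}dx$ and $\mu'=e^{-V'}dy$ be regular measures with support $\R^d$. Let $c\ge0$ be smooth on $\R^d\times\R^d$, of polynomial growth together with its first two derivatives. Suppose that the matrix $C_{ij}:=-\frac12\partial_{x_i}\partial_{y_j}c$ has operator norm at most $1$ everywhere. Let $\lambda\ge20$, and let $\pi$ be an optimal coupling of $\mu,\mu'$ for the cost $\tilde c:=c+\lambda\|x-y\|^2$. Then
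\[
\int\mathcal L\big(c-\|x-y\|^2\big)\,d\pi\le\frac5\lambda\int|C|^2d\pi .
\]
\end{proposition}

\begin{proof}
Put $f:=c-\|x-y\|^2$ and
\[
G:=\lambda I+C,\qquad R:=I-C,\qquad D:=RG^{-1}=(\lambda+1)G^{-1}-I,\qquad\Sigma:=\tfrac12(D+D^*).
\]
The mixed Hessians of $\tilde c$ and $f$ are $-2G$ and $2R$. We have $\Sigma\ge0$, because
\[
\la DGv,Gv\ra=\la Rv,Gv\ra=\lambda\|v\|^2-(\lambda-1)\la Cv,v\ra-\|Cv\|^2\ge0\qquad\forall\,v\in\R^d .
\]

\smallskip\noindent\textbf{Step 1: Kantorovich potentials.}
The cost is continuous, so the support $\Gamma$ of $\pi$ is $\tilde c$-cyclically monotone. Hence there are $\phi,\psi:\R^d\to[-\infty,\infty[$ with $\phi(x)+\psi(y)\le\tilde c(x,y)$ everywhere and equality on $\Gamma$ \cite[Chapter 5]{vil}. Monotonicity for two points gives
\[
\lambda\la x-x',y-y'\ra\ge-\|x-x'\|\,\|y-y'\|\qquad\forall\,(x,y),(x',y')\in\Gamma .
\]
Suppose that $(x_n,y_n)\in\Gamma$, $x_n\to x$, $\|y_n\|\to\infty$ and $y_n/\|y_n\|\to e$. Then $\lambda\la x-x',e\ra\ge-\|x-x'\|$ for a dense set of $x'$, which fails near $x'=x+e$. Thus $y$ stays bounded on $\Gamma$ when $x$ does, and conversely by symmetry.

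Both projections of $\Gamma$ are therefore closed and dense, so they equal $\R^d$. It follows that $\phi,\psi$ are finite and that, for $x$ in a ball, $\phi(x)$ is the minimum of $\tilde c(x,y)-\psi(y)$ over a fixed bounded set of $y$. So $\phi$ is locally semiconcave, and likewise $\psi$. By Alexandrov's theorem, both have second order expansions at $\pi$-almost every $(x,y)$. At such a point set
\[
P:=\tfrac12(\nabla_x^2\tilde c-\nabla^2\phi),\qquad P':=\tfrac12(\nabla_y^2\tilde c-\nabla^2\psi).
\]
The function $\tilde c-\phi-\psi$ has a minimum there. Testing its Hessian on the vectors $(v,0)$, $(0,v)$ and $(v,v)$, we find
\begin{equation}\label{second}
P\ge0,\qquad P'\ge0,\qquad P+P'\ge G+G^* .
\end{equation}

\smallskip\noindent\textbf{Step 2: integration by parts along $\Gamma$.}
We claim that
\begin{equation}\label{along}
\int\big(\Delta_xf-\la\nabla V,\nabla_xf\ra\big)\,d\pi\le-2\int\tr(\Sigma P)\,d\pi .
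\end{equation}
The map $y\mapsto\nabla_x\tilde c(x,y)$ is the sum of $-2\lambda y$ and a $2$-Lipschitz map. So it is a diffeomorphism of $\R^d$, with an inverse $\mathcal T(x,\cdot)$ that is smooth in both variables. By the first order condition, $\pi$ is carried by the graph of ${\bf t}(x):=\mathcal T(x,\nabla\phi(x))$.

Let $\phi_n$ be mollifications of $\phi$, and define ${\bf t}_n(x):=\mathcal T(x,\nabla\phi_n(x))$ and $P_n:=\frac12(\nabla_x^2\tilde c(x,{\bf t}_n)-\nabla^2\phi_n)$. Differentiating the identity $\nabla_x\tilde c(x,{\bf t}_n)=\nabla\phi_n$ gives $\nabla{\bf t}_n=G^{-1}P_n$. Hence
\[
\dive\big[\nabla_xf(x,{\bf t}_n(x))\big]=\Delta_xf+2\tr(RG^{-1}P_n)=\Delta_xf+2\tr(\Sigma P_n),
\]
with coefficients evaluated at $(x,{\bf t}_n(x))$. Locally, the ${\bf t}_n$ are uniformly bounded and the $P_n$ are uniformly bounded below. Also ${\bf t}_n\to{\bf t}$ and $P_n\to P$ almost everywhere. Since $\Sigma\ge0$, Fatou's lemma gives, for all nonnegative $\chi\in C_c^\infty(\R^d)$,
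\[
\int\chi\,\big(\Delta_xf+2\tr(\Sigma P)\big)(x,{\bf t}(x))\,dx\le-\int\la\nabla\chi,\nabla_xf(x,{\bf t}(x))\ra\,dx .
\]
Take $\chi=\zeta(\cdot/k)e^{-V}$ with a standard cutoff $\zeta$, and let $k\to\infty$. The term $\tr(\Sigma P)$ is nonnegative. The other terms converge by dominated convergence, since $\pi$ has moments of all orders. This proves \eqref{along}.

Exchanging $x$ and $y$ replaces $C$ by $C^*$ and $D$ by $D^*$. So the analogue of \eqref{along} in the variable $y$ holds with $P'$ and the same $\Sigma$.

\smallskip\noindent\textbf{Step 3: conclusion.}
The mixed term in $\mathcal Lf$ equals $4\tr R=4\tr(DG)$. By Step~2 and \eqref{second},
\[
\int\mathcal Lf\,d\pi\le\int\big(4\tr(DG)-4\tr(\Sigma G)\big)\,d\pi=2\int\tr\big((D-D^*)C\big)\,d\pi .
\]
Finally $D-D^*=(\lambda+1)G^{-1}(C^*-C)(G^*)^{-1}$. The right-hand side is therefore at most
$4(\lambda+1)(\lambda-1)^{-2}\int|C|^2d\pi$, and $4(\lambda+1)(\lambda-1)^{-2}\le5/\lambda$ for $\lambda\ge20$.
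\end{proof}

Now let $\gamma,\gamma'$ be regular with support $\R^d$. Set $\eps:=W_2(\gamma,\gamma')$ and $\sigma:=\sigma(\gamma)$. Objects attached to $\gamma'$ carry a prime, and both annealed equations are driven by $W$.

\begin{proposition}[Stability of the annealed flow]\label{annstab}
For $0<\eta\le1/10$ and $t>0$ there is a coupling $(\xi,\xi')$ of $\gamma,\gamma'$, independent of $W$, such that
\[
\big\|u_t(\Theta_{\eta t}(\xi))-u'_t(\Theta'_{\eta t}(\xi'))\big\|_2^2\le\Big(1+\frac2\eta\Big)\eps^2+133\,\eta\,\sigma^2 .
\]
\end{proposition}

\begin{proof}
Let $\lambda:=2/\eta$ and define
\[
c_s(x,y):=\E\|u_s(x)-u'_s(y)\|^2,\qquad\tilde c_s:=c_s+\lambda\|x-y\|^2 .
\]
The function $c_s$ satisfies the hypotheses of Proposition~\ref{static}, with
\begin{equation}\label{Cs}
C_s(x,y)=\E\big[\nabla u_s(x)^*\nabla u'_s(y)\big],\qquad|C_s(x,y)|^2\le\E|\nabla u_s(x)|^2 .
\end{equation}
Let $\mathcal L_s$ be the operator \eqref{gen} with potentials $V_{\eta s},V'_{\eta s}$, and let
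\[
\mathcal D_s:=\la\nabla V_{\eta s}(x),\nabla_x\ra+\la\nabla V'_{\eta s}(y),\nabla_y\ra .
\]
Kolmogorov's backward equation reads $\partial_sc_s=\mathcal L_sc_s-\frac\eta2\mathcal D_sc_s$. We also have $\mathcal D_s\|x-y\|^2=-\mathcal L_s\|x-y\|^2$. Since $\eta\lambda/2=1$, the function $k_s(x,y):=\tilde c_s(\Theta_{\eta s}(x),\Theta'_{\eta s}(y))$ satisfies
\[
\partial_sk_s=\Big(\partial_sc_s+\frac\eta2\mathcal D_s\tilde c_s\Big)\circ(\Theta_{\eta s},\Theta'_{\eta s})=\Big(\mathcal L_s\big(c_s-\|x-y\|^2\big)\Big)\circ(\Theta_{\eta s},\Theta'_{\eta s}).
\]

Let $\Phi(s)$ be the minimum of $\int k_s\,d\pi$ over the couplings of $\gamma,\gamma'$, attained at $\pi_s$. Then $\Phi(0)=(1+\lambda)\eps^2$. The function $\partial_sk_s$ has polynomial growth, locally uniformly in $s$. Hence $\Phi$ is locally Lipschitz, and $\Phi'(s)=\int\partial_sk_s\,d\pi_s$ wherever $\Phi$ is differentiable.

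The maps $\Theta_{\eta s},\Theta'_{\eta s}$ are diffeomorphisms, so they send $\pi_s$ to a coupling of $\mu_{\eta s},\mu'_{\eta s}$ that is optimal for $\tilde c_s$. Proposition~\ref{static}, \eqref{Cs} and \eqref{defN} then give $\Phi'(s)\le5N(s)/\lambda$. By Proposition~\ref{decay},
\[
\Phi(t)\le(1+\lambda)\eps^2+\tfrac52\eta\cdot53\,\sigma^2 .
\]
Take $(\xi,\xi')$ with law $\pi_t$, and use $c_t\le\tilde c_t$.
\end{proof}

\begin{proposition}\label{regrate}
Estimate \eqref{rate} holds for all regular $\gamma,\gamma'\in\LC H$.
\end{proposition}

\begin{proof}
The lower bound holds because $(S^\gamma_t,S^{\gamma'}_t)$ is a coupling. For the upper bound we may take $t=0$, by stationarity.

We may also assume that the supports $E,E'$ coincide. Indeed, take the product of $\gamma$ with $\mathcal N(0,aI)$ on the orthogonal complement of $E$ in $E+E'$, and do likewise for $\gamma'$. This adds to each stationary solution an Ornstein--Uhlenbeck component, which vanishes in $L^2$ as $a\downarrow0$.

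Assume $\eps>0$, and set $\eta:=\eps/(10(\eps+\sigma))$ and $\Lambda:=\eps(\eps+\sigma)$. Both $\sigma(\gamma)$ and $\sigma(\gamma')$ are at most $\eps+\sigma$, and $\eta(\eps+\sigma)^2=\Lambda/10$. Also $(1+2/\eta)\eps^2\le21\Lambda$.

Start the two Langevin equations at time $-t$ from the pair $(\xi,\xi')$ of Proposition~\ref{annstab}. By that proposition and Proposition~\ref{cost}, their values at time $0$ are at $L^2$ distance at most
\[
2\sqrt{5.3\,\Lambda}+\sqrt{21\Lambda+13.3\,\Lambda}\le11\sqrt\Lambda .
\]
By uniform convexity, these values are within $O(e^{-\alpha t})$ of $S^\gamma_0$ and $S^{\gamma'}_0$ in $L^2$, for some $\alpha>0$. Let $t\to\infty$.
\end{proof}

\section{The process in Hilbert space}

We first control whole trajectories. In the next lemma $C$ is a universal constant, and $\omega$ is as in Theorem~\ref{main2}.

\begin{lemma}\label{paths}
Let $\gamma,\gamma'$ be regular, and let $\Pi$ be an orthogonal projection of $H$ of finite rank $k$. Put $\tau:=\int\|x-\Pi x\|^2d(\gamma+\gamma')$. For all $T>0$ and all integers $m\ge1$,
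\begin{equation}\label{suprate}
\Omega_T:=\Big\|\sup_{0\le t\le T}\|S^\gamma_t-S^{\gamma'}_t\|\Big\|_2\le\sqrt m\,\omega+C\frac{\sqrt{kT}}{m^{1/4}}+C\big(\tau+\sqrt{T\tau}\big)^{1/2}.
\end{equation}
Moreover \eqref{ratept} holds and, for the same $x,y,r$,
\begin{equation}\label{suppt}
\Big\|\sup_{0\le t\le T}\|X^{\gamma,x}_t-X^{\gamma',y}_t\|\Big\|_2\le\|x-y\|+2r+\frac{2\,\Omega_T}{\sqrt{\gamma(B_r(x))}} .
\end{equation}
\end{lemma}

\begin{proof}
Write $S,S'$ for the stationary solutions. As in \cite{asz}, we use the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{fot}. On a bounded interval, it expresses the increments of $f(S_t)$ as half the difference of increments of a forward and a backward martingale. Both have quadratic variation growing at rate $2\|\nabla f(S_t)\|^2$.

For $f(x)=\|x-\Pi x\|^2$ we have $\|\nabla f\|^2\le4f$, and Doob's inequality gives
\[
\E\sup_{0\le t\le T}\|S_t-\Pi S_t\|^2\le\tau+C\sqrt{T\tau}.
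\]
For the $k$ coordinates of $\Pi x$, the Burkholder--Davis--Gundy inequality gives
\[
\E\sup_{a\le t\le a+T/m}\|\Pi(S_t-S_a)\|^4\le Ck^2T^2/m^2 .
\]
The same bounds hold for $S'$. Divide $[0,T]$ into $m$ equal intervals, sum the last bound over them, and apply Proposition~\ref{regrate} at their left endpoints. This gives \eqref{suprate}.

Next, two solutions of the same equation \eqref{sde} with the same noise have nonincreasing distance. So on the event $\{S_0\in B_r(x)\}$ we have, for all $t\ge0$,
\[
\|X^{\gamma,x}_t-X^{\gamma',y}_t\|\le\|x-y\|+2r+\|S_0-S'_0\|+\|S_t-S'_t\| .
\]
This event has probability $\gamma(B_r(x))$ and is independent of $(X^{\gamma,x},X^{\gamma',y})$. Taking $L^2$ norms conditionally on it gives \eqref{ratept} and \eqref{suppt}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and \ref{main2}]
Let $\gamma_n$ be regular, with $\gamma_n\to\gamma$ weakly and $K(\gamma_n)\ni x_n\to x\in K(\gamma)$. By Lemma~\ref{approx}, every pair $(\gamma,x)$ is such a limit.

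Apply \eqref{suprate} to $\gamma_n,\gamma_{n'}$. Let first $n,n'\to\infty$, then $m\to\infty$, then $\Pi\uparrow I$. By Lemma~\ref{approx} the right-hand side tends to $0$. So $S^{\gamma_n}$ is a Cauchy sequence in the space of square integrable $C([0,T];H)$-valued random variables. By stationarity the same holds on $[-T,T]$. Since
\begin{equation}\label{balls}
\liminf_{n\to\infty}\gamma_n(B_r(x_n))\ge\gamma(B_r(x))>0\qquad\forall\,r>0,
\end{equation}
inequality \eqref{suppt} shows that $X^{\gamma_n,x_n}$ is Cauchy as well.

Thus our two maps are defined on dense subsets of metric spaces, and send every sequence that converges in the whole space to a Cauchy sequence. They therefore have unique continuous extensions.

Properties (a) and (c), stationarity, and the estimates \eqref{rate}, \eqref{suprate} pass to the limit. So do \eqref{ratept} and \eqref{suppt}, by \eqref{balls}. For (b), use the approximation of Lemma~\ref{approx}. It satisfies Assumption~\ref{norms} with the norms induced by $H$, so \cite[Theorem 1.5]{asz} identifies the finite-dimensional distributions of the limits.
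\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
After translations we may assume $x_n=x=0$, so that $K(\gamma_n)\subset H_n$. Let $(e_i)$ be an orthonormal basis of $H$. By polarization, $\la\pi_ne_i,\pi_ne_j\ra_{H_n}\to\delta_{ij}$. Apply the Gram--Schmidt procedure in $H_n$ to a sufficiently slowly growing number of the vectors $\pi_ne_i$, and complete the result to a basis. We obtain orthonormal bases $(f^n_i)$ of $(H_n,\|\cdot\|_{H_n})$ with $\|f^n_i-\pi_ne_i\|_{H_n}\to0$ for each $i$.

Let $U_n:H_n\to H$ be the isometry defined by $U_nf^n_i=e_i$. The operators $U_n\pi_n$ have norm at most $\kappa$ and converge to the identity on each $e_i$. Hence they converge uniformly on compact sets. By tightness, $\tilde\gamma_n:=(U_n)_\#\gamma_n\to\gamma$ weakly.

The isometry $U_n$ intertwines the Dirichlet forms, so $X^n:=U_n^{-1}X^{\tilde\gamma_n,0}$ has law $\bbP^n_0$. With $X:=X^{\gamma,0}$,
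\[
\|X^n_t-X_t\|\le\kappa\|X^{\tilde\gamma_n,0}_t-X_t\|+\kappa\|X_t-U_n\pi_nX_t\|+\|\pi_nX_t-X_t\| .
\]
The first term tends to $0$ in probability, uniformly on $[0,T]$, by Theorem~\ref{main1}. So does the second, since $X([0,T])$ is compact. For the third, note also that $X_t\in K(\gamma)$, and that weak convergence implies ${\rm dist}(y,K(\gamma_n))\to0$ for all $y\in K(\gamma)$. The same argument applies to $S^{\tilde\gamma_n}$ and $S^\gamma$.
\end{proof}

\section{Optimality of the exponent}

In this section $\gamma=\mathcal N(0,I)$ on $\R^d$, and $L$, $(P_t)$ are the Ornstein--Uhlenbeck generator and semigroup. We show first that the distance between stationary solutions detects oscillations of the density. We then build a log-concave density that oscillates on a very small scale.

\begin{lemma}\label{lower}
Let $0\le w\le1$ and $z:=\int w\,d\gamma>0$. If $\gamma':=z^{-1}w\gamma$ is log-concave, then
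\[
\|S^\gamma_0-S^{\gamma'}_0\|_2^2\ge\Var_\gamma(w).
\]
\end{lemma}

\begin{proof}
Let $\nu=e^{-U}dx$ be regular with support $\R^d$ and generator $L_\nu$, and put $g(x):=\nabla U(x)-x$. Subtracting the two equations gives $S^\nu_0-S^\gamma_0=-\int_{-\infty}^0e^tg(S^\nu_t)\,dt$. By reversibility,
\[
\|S^\nu_0-S^\gamma_0\|_2^2=\la g,(1-L_\nu)^{-1}g\ra_{L^2(\nu)} .
\]
Test the variational formula for the right-hand side with $\nabla f$, where $f$ is a polynomial. Since $\int\la g,\nabla f\ra\,d\nu=\int Lf\,d\nu$, we get
\[
\|S^\nu_0-S^\gamma_0\|_2^2\ge\int\big(2Lf-\|\nabla f\|^2-|\nabla^2f|^2\big)\,d\nu .
\]
By Lemma~\ref{approx} and Theorem~\ref{main1}, this extends to $\nu=\gamma'$. Now use $w\le1$ and Bochner's identity $\int(\|\nabla f\|^2+|\nabla^2f|^2)\,d\gamma=\int(Lf)^2d\gamma$. We obtain the lower bound $z^{-1}\int(2hw-h^2)\,d\gamma$, where $h=Lf$ is an arbitrary polynomial of mean zero. Its supremum over $h$ is $z^{-1}\Var_\gamma(w)$, and $z\le1$.
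\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Below, $c$ and $C$ denote positive universal constants, and $d$ is large.

\smallskip\noindent\textbf{Step 1: a random log-concave density.}
Let $\Psi$ be the upper tail of the standard normal law. Let $\Xi$ be a Poisson process on $\R^d$ with intensity $\gamma/\Psi(\sqrt d)$. Define, with an empty maximum equal to $0$,
\[
J_x:=\frac12\max_{g\in\Xi}\Big(\frac{\la g,x\ra_+^2}{\|x\|^2}-d\Big)_+,\qquad w(x):=\exp\big(-\|x\|^2J_x/d\big).
\]
The measure $w\gamma$ is log-concave, because up to a constant its potential is the convex function $\frac12\max\{\|x\|^2,\max_{g\in\Xi}\la g,x\ra_+^2/d\}$.

The law of $J_x$ does not depend on $x\ne0$. For $u\ge0$,
\[
\bbP(J_x\le u)=\exp\big(-\Psi(\sqrt{d+2u})/\Psi(\sqrt d)\big)\longrightarrow\exp(-e^{-u})\qquad\text{as }d\to\infty .
\]
Let $J$ have the limit law, and set $v:=\Var(e^{-J})>0$. Put $m(x):=\E w(x)$ and $\tilde w:=w-m$. Since $\|x\|^2/d\to1$ in $\gamma$-probability, $\E\int\tilde w^2d\gamma\to v$. Since $2ue^{-u}\le1$, we have $\|\nabla m(x)\|\le1/\|x\|$. The Gaussian Poincar\'e inequality then gives $\Var_\gamma(m)\le1/(d-2)$.

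\smallskip\noindent\textbf{Step 2: decorrelation.}
The value $w(x)$ depends only on the points of $\Xi$ in the half-space $\{g:\la g,x\ra>\sqrt d\,\|x\|\}$. Let $p$ be the intensity of the intersection of the half-spaces of $x$ and $y$. Given the points in this intersection, $w(x)$ and $w(y)$ are independent. Their conditional means lie in $[0,1]$, and are constant outside an event of probability at most $p$. Hence $|\Cov(w(x),w(y))|\le p$.

Let $\vartheta$ be the cosine of the angle between $x$ and $y$. Adding the two inequalities that define the half-spaces, and using that $e^{u^2/2}\Psi(u)$ decreases, we find
\[
p\le\Psi\big(\sqrt{2d/(1+\vartheta)}\big)\big/\Psi(\sqrt d)\le e^{-d(1-\vartheta)/4}.
\]
Now let $x,\zeta$ be independent with law $\gamma$, and let $y=e^{-t}x+\sqrt{1-e^{-2t}}\,\zeta$ with $t\le1$. Let $\zeta^\perp$ be the component of $\zeta$ orthogonal to $x$. Outside an event of probability at most $C/d$ we have $\|\zeta^\perp\|^2\ge d/2$ and $\|y\|^2\le2d$, and then
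\[
1-\vartheta\ge\frac{1-\vartheta^2}2=\frac{(1-e^{-2t})\|\zeta^\perp\|^2}{2\|y\|^2}\ge\frac t{10}.
\]
Consequently
\begin{equation}\label{decor}
\E\int_0^1\la\tilde w,P_t\tilde w\ra_{L^2(\gamma)}\,dt\le\frac Cd .
\end{equation}

\smallskip\noindent\textbf{Step 3: conclusion.}
For $h\in L^2(\gamma)$ with mean $\bar h$, put $\|h\|_{-1}^2:=\la h-\bar h,(-L)^{-1}(h-\bar h)\ra_{L^2(\gamma)}$. The spectral gap of $L$ is $1$, so
\[
\|h\|_{-1}^2\le\Var_\gamma(h),\qquad\bar h^2+(1-e^{-1})\|h\|_{-1}^2\le\int_0^1\la h,P_th\ra_{L^2(\gamma)}\,dt .
\]
Apply the first inequality to $m$ and the second to $\tilde w$. Step~1 and \eqref{decor} give $\E\|w\|_{-1}^2\le C/d$ and $\E\Var_\gamma(w)\to v$. Since $\Var_\gamma(w)\le1$, Markov's inequality shows that for all large $d$ some realization satisfies
\[
\Var_\gamma(w)\ge v/2,\qquad\|w\|_{-1}^2\le C/d .
\]
For this realization $z=\int w\,d\gamma\ge\int w^2d\gamma\ge v/2$. Let $\gamma':=z^{-1}w\gamma$. Peyre's inequality \cite{peyre} states that $W_2(\gamma,h\gamma)\le2\|h\|_{-1}$ for a probability density $h$. Together with Lemma~\ref{lower} it gives
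\[
W_2(\gamma,\gamma')\le C/\sqrt d,\qquad\|S^\gamma_0-S^{\gamma'}_0\|_2\ge c,\qquad\sigma(\gamma)=\sqrt d .
\]
Embed $\R^d$ in $H$ and dilate both measures by $d^{-1/2}$. By Brownian scaling the three quantities are multiplied by $d^{-1/2}$. We get $W_2\le C/d$, a distance at least $c/\sqrt d$ between the solutions, and $\sigma=1$. Choose $d=\lceil C'/\eps\rceil$ with $C'$ a large universal constant.
\end{proof}

\appendix
\section{Some properties of log-concave measures}

Let $X$ have a log-concave law on $\R^d$. Let $Z:=X+\sqrt r\,\zeta$, where $\zeta$ is an independent standard Gaussian vector, and write $e^{-U}$ for the density of $Z$. Differentiation gives
\begin{equation}\label{cov}
\nabla^2U(z)=r^{-1}I-r^{-2}\Cov(X\mid Z=z).
\end{equation}
The higher derivatives of $U$ are constant multiples of the higher conditional cumulants of $X$. The conditional law is $r^{-1}$-uniformly log-concave. By the Brascamp--Lieb inequality \cite{bl}, it satisfies a Poincar\'e inequality with constant $r$. In particular, the centred conditional moments of a Lipschitz function are bounded uniformly in $z$. If the law of $X$ is $\alpha$-uniformly log-concave, the constant improves to $(\alpha+r^{-1})^{-1}$, and \eqref{cov} gives $\nabla^2U\ge\alpha(1+\alpha r)^{-1}I$.

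\begin{proof}[Proof of Lemma~\ref{approx}]
A weakly convergent sequence is tight, so some centred ball has measure at least $2/3$ for every $\gamma_n$. Borell's lemma \cite{borell} then gives uniform exponential tails for the norm. This proves the first assertion.

For the second, take increasing subspaces $E_n$ with $\dim E_n\le n$ and dense union. Project $\gamma$ on $E_n$, multiply by $e^{-\|x\|^2/n}$, normalize, and convolve with $\mathcal N(0,n^{-2}I)$ on $E_n$. The resulting measures converge weakly to $\gamma$, and they are regular by the remarks above.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{heat}]
Uniform convexity of $V_\delta$ and $0\le Q_\delta\le I$ follow from \eqref{cov} with $X\sim\gamma$ and $r=\delta$. To get bounds that are uniform near $\delta=0$, differentiate $e^{-V_\delta(z)}=\E e^{-V(z+\sqrt\delta\zeta)}$. For $k\ge2$, this expresses $\nabla^kV_\delta$ as the conditional mean of $\nabla^kV$ plus finitely many joint conditional cumulants, of order at least two, of derivatives of $V$. These derivatives are Lipschitz, so all terms are bounded.

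The Fisher information $\mathcal I(\delta)=\int\tr A_\delta\,d\mu_\delta$ satisfies the classical identity $\mathcal I'(\delta)=-\int|A_\delta|^2d\mu_\delta$. Therefore $(\delta d-\delta^2\mathcal I(\delta))'=q(\delta)$. By \eqref{cov}, $\delta d-\delta^2\mathcal I(\delta)=\E\tr\Cov(X\mid Z)\le\sigma^2$. This completes the proof of \eqref{mmse}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{poinc}]
Let $X\sim\mu_\delta$ and $r:=\rho-\delta$, so that $Z\sim\mu_\rho$. Write $\E_z$ for expectation given $Z=z$. The conditional law has potential $U_z(x)=V_\delta(x)+\|x-z\|^2/(2r)$, up to a constant.

We begin with the argument of \cite{bbn}. Let $a$ be a column of $F$, and set
\[
\bar a:=\E_za,\qquad g:=\la\nabla U_z,a\ra-\dive a,\qquad\ell(x):=\la\bar a,x-\E_zX\ra/r .
\]
Integration by parts gives $\E_z[g\ell]=\|\bar a\|^2/r$ and
\[
\E_zg^2=\E_z\big[\tr((\nabla a)^2)+\la A_\delta a,a\ra+\|a\|^2/r\big].
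\]
Expand $\E_z(g-\ell)^2\ge0$, and use \eqref{cov} and the conditional Poincar\'e inequality. We obtain
\[
\la A_\rho(z)\bar a,\bar a\ra\le\E_z\big[|\nabla a|^2+\la A_\delta a,a\ra+\|a-\bar a\|^2/r\big]\le\E_z\big[2|\nabla a|^2+\la A_\delta a,a\ra\big].
\]
Set $\bar F:=\E[F(X)\mid Z]$ and $\mathcal E:=\int(|\nabla F|^2+\tr(FA_\delta F))\,d\mu_\delta$. Summing over the columns gives $\E\tr(\bar FA_\rho(Z)\bar F)\le2\mathcal E$. The conditional Poincar\'e inequality also gives $\E|F-\bar F|^2\le\rho\,\mathcal E$. Finally, $I=Q_\rho+\rho A_\rho$, and $|\bar F^2|\le|\bar F|$ because $0\le\bar F\le I$. Hence
\[
\E|F|^2=\E|\bar F|^2+\E|F-\bar F|^2\le\E\tr\big(\bar F^2Q_\rho(Z)\big)+3\rho\,\mathcal E\le\tfrac12\E|F|^2+\tfrac12q(\rho)+3\rho\,\mathcal E ,
\]
which is the claim.
\end{proof}

\end{document}
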